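\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont}{\thesubsubsection}{0pt}{}[.]
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Cgo}{\mathfrak{C}}
\newcommand{\Dgo}{\mathfrak{D}}
\newcommand{\Kgo}{\mathfrak{K}}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}

\newcommand{\block}{\subsubsection{}}
\newcommand{\statement}[2]{\textbf{#1 : }{\itshape #2}\par\medskip}
\newcommand{\Th}[1]{\statement{Theorem}{#1}}
\newcommand{\Prop}[1]{\statement{Proposition}{#1}}
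\newcommand{\Lem}[1]{\statement{Lemma}{#1}}
\newcommand{\Def}[1]{\statement{Definition}{#1}}
\newenvironment{dem}{\par\textbf{Proof : }\par}{\ $\square$\par\medskip}
\begin{document}

\title{Separated toposes and a converse to the topos theoretic Green-Julg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Grothendieck toposes over which the Green-Julg theorem holds. S.~Henry proved that the Hilbert modules over a $C^*$-category in a topos $\Tcal$ are the Hilbert modules over an ordinary $C^*$-category, provided that $\Tcal$ is separated and locally decidable and that its localic reflection is locally compact and completely regular. We show, constructively, that local decidability can be dropped.

Assuming the axiom of choice, we then show that the remaining hypotheses are necessary. They hold as soon as, for every unital commutative $C^*$-algebra over $\Tcal$, the $C^*$-category of its Hilbert modules is equivalent to some ordinary category of Hilbert modules. No continuity is required of the equivalence. Both directions rest on a description of separated toposes in terms of Kuratowski finite subsets.
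\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} separated topos, $C^*$-categories, Hilbert modules, Green-Julg theorem}
\footnotetext{\emph{2010 Mathematics Subject Classification.} 18B25, 03G30, 46L05, 46L08}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

For a compact group, or a proper groupoid, equivariant Hilbert modules are the same thing as Hilbert modules over a crossed product. This is the categorical form of the Green-Julg theorem. Toposes generalize groupoids, the analogue of properness being the separation property of I.~Moerdijk and J.~Vermeulen \cite{MV}, and one can ask over which toposes such a theorem is true.

The main result of S.~Henry's paper \cite{GJ}, theorem 4.3.4, gives a sufficient condition. Let $\Tcal$ be a topos which is separated and locally decidable, and whose localic reflection is locally compact and completely regular. Then for each $C^*$-category $\Cgo$ over $\Tcal$ there is an equivalence
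\[ \Hcal_\Tcal\Cgo\simeq\Hcal(\Cgo\rtimes\Tcal) \]
between Hilbert $\Cgo$-modules over $\Tcal$ and Hilbert modules over an ordinary $C^*$-category $\Cgo\rtimes\Tcal$. To our knowledge this is still the most general statement of its kind. The later work \cite{conv} on convolution algebras also rests on toposes that are both separated and locally decidable.

Local decidability enters through the theorem of \cite{fin}, which provides enough finite \emph{decidable} objects, over which one can sum. It is a real restriction: it fails for some proper \'etale groupoids whose space of arrows is not Hausdorff. For such groupoids the usual averaging is also more delicate, as J.-L.~Tu's cut-off functions \cite{Tu} need not be continuous. Nor does \cite{GJ} say whether any of its hypotheses is needed.

We settle both points. Our main theorem (\ref{main}) says that, in classical mathematics, \emph{$\Hcal_\Tcal\Cgo$ is a category of Hilbert modules for all $\Cgo$ if and only if $\Tcal$ is separated and its localic reflection is locally compact and completely regular}. The proof has three parts.

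\begin{itemize}
\item Section \ref{sec_finite} is pure topos theory. We show that a topos is separated with a regular localic reflection exactly when each object is a union of subobjects that are internally contained in a Kuratowski finite subset. One cannot sum over such a subset. We show that there are nevertheless enough invariant finite \emph{multisets}, and over these one can sum.

\item Section \ref{sec_GJ} deduces the Green-Julg theorem without local decidability. It also shows that the remaining hypotheses are necessary for the natural candidate for $\Cgo\rtimes\Tcal$ to generate. Like \cite{GJ}, this section and the previous one are constructive, so they apply over any base topos.

\item Section \ref{sec_converse} shows that the hypotheses are necessary for the existence of any equivalence of $C^*$-categories at all. Unital commutative coefficients are enough for this. We use the axiom of choice here, and we do not know a constructive proof.
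\end{itemize}

The last part is not a formal consequence of the second one. The Eilenberg-Watts theorems for Hilbert modules \cite{Blecher,PM} concern functors with a continuity property, and an arbitrary equivalence need not have it. In section \ref{sec_examples}, among other examples, we give an automorphism of a category of Hilbert modules which does not preserve compact operators. This also answers a question left open in the introduction of \cite{GJ}: with the axioms proposed there, completeness of a $C^*$-category is a structure and not a property.

Section \ref{sec_finite} owes two ideas to Henry. The finiteness condition that we use is the conclusion of \cite[lemma 3.18]{conv}, where it is obtained for relatively compact subobjects of certain objects of a separated topos. An induction on the size of a finite set containing an orbit is used, in the decidable case, in \cite[section 4]{fin}.

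\subsection{General preliminaries}

\block We use the foundations and terminology of \cite{GJ}, and we refer to Henry's papers by the numbering of their arXiv versions. Throughout, $\Tcal$ is a Grothendieck topos and $\Lcal$ is its localic reflection, so that opens of $\Lcal$ are subterminal objects of $\Tcal$. We write $[\varphi]$ for the open on which a formula $\varphi$ holds and $\supp X$ for the open on which $X$ is inhabited. Sets are identified with constant objects. \emph{Finite} means Kuratowski finite, that is, enumerated by a list, possibly with repetitions.

\block Norms are upper semi-continuous real numbers. For a Banach space $A$ in $\Tcal$, we write $\Gamma_b(A)$ for the Banach space of its globally bounded sections, with the uniform norm \cite[4.1.2]{GJ}. A section $a$ is \emph{zero at infinity} if the closed complement of $[\Vert a\Vert<q]$ in $\Lcal$ is compact for every rational $q>0$. The bounded sections with this property form a closed subspace $\Gamma_0(A)$.

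For a $C^*$-category $\Dgo$, possibly large and non-unital, $\Hcal\Dgo$ is the $C^*$-category of small Hilbert $\Dgo$-modules. \emph{Operators} are always adjointable. For a $C^*$-category $\Cgo$ over $\Tcal$, $\Hcal_\Tcal\Cgo$ is the $C^*$-category of small Hilbert $\Cgo$-modules over $\Tcal$ and globally bounded operators. The operators which are internally compact and zero at infinity form a two sided ideal $\Kcal_\Tcal\Cgo$.

A $C^*$-algebra $\Acal$ of globally bounded operators on $H$ is \emph{non-degenerate} on $H$ if, internally, the elements $ah$ with $a\in\Acal$ and $h\in H$ span a dense submodule. An approximate unit of $\Acal$ \cite[A.15]{GJ} then converges pointwise to $1$ internally. We apply this in particular to a subalgebra of $\Gamma_b(A)$ acting on a $C^*$-algebra $A$ by multiplication.

\block\label{quoted} Let $\Dgo$ be a full subcategory of $\Kcal_\Tcal\Cgo$. We call $\Dgo$ \emph{generating} if, for every $H$, the images of the operators in $\Kcal_\Tcal\Cgo(X,H)$ with $X\in|\Dgo|$ internally span a dense submodule of $H$. By \cite[3.4.2, 3.4.3, 4.2.3]{GJ} this agrees with the notion used there. For $\Dgo=\Kcal_\Tcal\Cgo$ it means that $\Kcal_\Tcal\Cgo(H)$ is non-degenerate on $H$ for all $H$. We will use the following result, which needs no hypothesis on $\Tcal$.

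\medskip
\Prop{\textup{(\cite[4.3.2 and 3.5.3]{GJ})} If $\Dgo$ is generating, the restriction functor $H\mapsto\Kcal_\Tcal\Cgo(-,H)$ is an equivalence of pre-complete $C^*$-categories $\Hcal_\Tcal\Cgo\simeq\Hcal\Dgo$.}

\section{Finiteness in separated toposes}\label{sec_finite}

\subsection{Relatively finite subobjects}

\block \Def{A subobject $X'\subset X$ is \emph{relatively finite}, written $X'\Subset X$, if internally there exists a finite $F$ with $X'\subset F\subset X$. We say that $\Tcal$ satisfies $(F)$ if every object is the union of its relatively finite subobjects.}

The subset $F$ is not required to exist globally. Suppose that $X'\Subset X$ and that internally $\forall x\in X\ \exists j\ \varphi(x,j)$. Applying this to the elements of $F$, we find internally a list $j_1,\dots,j_n$ such that $\forall x\in X'\ \exists i\ \varphi(x,j_i)$. This is how the notion will be used.

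A finite set is either empty or inhabited. So for subterminal objects $V'\subset V$, the relation $V'\Subset V$ means $\neg V'\vee V=1$. Hence $(F)$, restricted to subterminal objects, says that $\Lcal$ is regular.

\block\label{product} For $A,B\in\Tcal$, let $A\boxtimes B$ be the object $\pi_1^*A\times\pi_2^*B$ of $\Tcal\times\Tcal$. If $\Delta:\Tcal\to\Tcal\times\Tcal$ is the diagonal, then $\Delta^*(A\boxtimes B)=A\times B$. A product of toposes is presented by the product of sites with finite limits, and these sites can be chosen to contain any given objects. Therefore the $A\boxtimes B$ generate $\Tcal\times\Tcal$, and any map $A\boxtimes B\to X\boxtimes Y$ becomes of the form $f\boxtimes g$ on a covering of $A\boxtimes B$ by maps of the form $\alpha\boxtimes\beta$.

By definition, $\Tcal$ is \emph{separated} if $\Delta$ is proper, that is, if the frame $\Delta_*\Omega$ is compact internally in $\Tcal\times\Tcal$. A family of elements of this frame indexed by an object $P$ is a subobject of $\Delta^*P$. So the Kripke-Joyal semantics translates separation into the following condition, in which it suffices to take $W$ of the form $A\boxtimes B$.

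\begin{itemize}
\item[$(S)$] Let $P\to W$ be a map in $\Tcal\times\Tcal$ and let $U\subset\Delta^*P$ be such that $U\to\Delta^*W$ is an epimorphism. Then $W$ is covered by maps $W'\to W$, each of which has a list of liftings $\sigma_1,\dots,\sigma_m:W'\to P$ with $\Delta^*W'=\bigcup_r(\Delta^*\sigma_r)^{-1}U$.
\end{itemize}

\block\label{thF} \Th{$\Tcal$ satisfies $(F)$ if and only if $\Tcal$ is separated and $\Lcal$ is regular.}

\begin{dem}
Assume that $\Tcal$ is separated and $\Lcal$ is regular, and let $X$ be an object. Apply $(S)$ to the projection $X\boxtimes X\to X\boxtimes1$, with $U\subset X\times X$ the diagonal. After refining the covering as in \ref{product}, we find that $X\boxtimes 1$ is covered by maps $A\boxtimes B\to X\boxtimes1$, each coming from some $\alpha:A\to X$, for which there are $\beta_1,\dots,\beta_m:B\to X$ satisfying
\[ \forall a\in A\ \ \forall b\in B\ \ \exists r\quad \alpha(a)=\beta_r(b). \]
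Applying $\Delta^*$ shows that the subobjects $\alpha(A)\times\supp B$ cover $X$. By regularity, so do the subobjects $X'=\alpha(A)\times V$ with $V\Subset\supp B$. Internally, either $\neg V$ holds and $X'$ is empty, or there exists $b\in B$ and $X'\subset\{\beta_1(b),\dots,\beta_m(b)\}$. Thus $X'\Subset X$.

\medskip
Conversely, assume $(F)$. We know that $\Lcal$ is regular and we check $(S)$ for $W=A\boxtimes B$. Cover $P$ by maps $\rho_j:A_j\boxtimes B_j\to P$ lying over maps $\alpha_j\boxtimes\beta_j$ to $A\boxtimes B$, and let $U_j\subset A_j\times B_j$ be the pullback of $U$. The hypothesis on $U$ reads, in $\Tcal$,
\begin{equation}\label{eqcover}
\forall a\in A\ \ \forall b\in B\ \ \exists j\ \ \exists(a',b')\in U_j\quad \alpha_j(a')=a\ \text{ and }\ \beta_j(b')=b.
\end{equation}

Fix $A'\Subset A$. To a list $j_1,\dots,j_n$ attach the object $N$ of tuples $(b;b_1,\dots,b_n)$, where $b\in B$ and $b_i\in B_{j_i}$ lies over $b$, such that
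\[ \forall a\in A'\ \ \exists i\ \ \exists a'\in A_{j_i}\text{ over }a\quad (a',b_i)\in U_{j_i}. \]
By \eqref{eqcover} and the relative finiteness of $A'$, the objects $N$ cover $B$ as the list varies.

Fix such an $N$, and $N'\Subset N$. To a list $i_1,\dots,i_m$ in $\{1,\dots,n\}$ attach the object $M$ of tuples $(a;a_1,\dots,a_m)$, where $a\in A'$ and $a_r\in A_{j_{i_r}}$ lies over $a$, such that
\begin{equation}\label{eqM}
\forall(b;b_1,\dots,b_n)\in N'\ \ \exists r\quad (a_r,b_{i_r})\in U_{j_{i_r}}.
\end{equation}
By the definition of $N$ and the relative finiteness of $N'$, the objects $M$ cover $A'$ as the list varies.

By $(F)$, the $A'$ cover $A$ and the $N'$ cover $N$. So the objects $M\boxtimes N'$ cover $A\boxtimes B$. On $M\boxtimes N'$ we have the liftings $\sigma_r=\rho_{j_{i_r}}\circ(a_r\boxtimes b_{i_r})$, and \eqref{eqM} says exactly that the $(\Delta^*\sigma_r)^{-1}U$ cover $M\times N'$.
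\end{dem}

\subsection{Invariant multisets}

Let $\Sym^nX$ be the quotient of $X^n$ by the symmetric group. Its elements are multisets $[y_1,\dots,y_n]$. An \emph{invariant multiset} of $X$ is a map $s:V\to\Sym^nX$, for some $n$ and some subterminal object $V$. We denote by $|s|\subset X$ the subobject of those $x$ such that $V$ holds and $x$ occurs in $s$.

\block\label{multiset} \Prop{If $\Tcal$ satisfies $(F)$, every object $X$ is the union of the $|s|$, where $s$ ranges over the invariant multisets of $X$.}

\begin{dem}
Let $X^\natural$ be this union. For $X'\subset X$, let $S_n(X')\subset\Sym^nX$ be the object of multisets in which every element of $X'$ occurs, and put $V_n(X')=\supp S_n(X')$. If $X'\Subset X$, the opens $V_n(X')$ cover $1$. So it is enough to prove, by induction on $n$, that
\[ X'\times V_n(X')\subset X^\natural\qquad\text{for all }X'\subset X. \]
For $n=0$ the left hand side is empty. Let $n\geqslant1$ and take $X''\Subset X'$. We first show that, internally,
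\begin{equation}\label{eqdich}
\forall s,s'\in S_n(X')\qquad s=s'\ \text{ or }\ V_{n-1}(X'').
\end{equation}
Write $s=[y_1,\dots,y_n]$ and $s'=[y'_1,\dots,y'_n]$, and choose $z_1,\dots,z_r\in X'$ with $X''\subset\{z_1,\dots,z_r\}$. There are maps $\alpha,\beta:\{1,\dots,r\}\to\{1,\dots,n\}$ such that $z_j=y_{\alpha(j)}=y'_{\beta(j)}$. Surjectivity of a map between such sets is decidable. If $\alpha$ is not surjective, then $n-1$ of the $y_i$ exhaust $X''$, so $V_{n-1}(X'')$ holds. Otherwise let $\tau$ be the composite of a section of $\alpha$ with $\beta$, so that $y_i=y'_{\tau(i)}$ for all $i$. If $\tau$ is a permutation then $s=s'$. If it is not, then $n-1$ of the $y'_i$ exhaust $X''$. This proves \eqref{eqdich}.

Now take $S'\Subset S_n(X')$, and let $V$ be the open on which $S'$ has exactly one element. Apply \eqref{eqdich} to all pairs from a finite subset of $S_n(X')$ containing $S'$. We obtain
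\[ \supp S'\subset V\vee V_{n-1}(X''). \]
Over $V$, the unique element of $S'$ defines an invariant multiset $s$, and $X'\times V\subset|s|$. By induction, $X''\times V_{n-1}(X'')\subset X^\natural$. Hence $X''\times\supp S'\subset X^\natural$. By $(F)$, the union of the left hand sides over all $X''$ and $S'$ is $X'\times V_n(X')$.
\end{dem}

\section{The Green-Julg theorem without local decidability}\label{sec_GJ}

\subsection{Invariant elements of a $C^*$-algebra}

\block\label{average} \Prop{Assume that $\Tcal$ is separated and that $\Lcal$ is locally compact and completely regular. Then $\Gamma_0(A)$ is non-degenerate on $A$ for every $C^*$-algebra $A$ over $\Tcal$.}

\begin{dem}
Let $X$ be the object of positive elements of $A$ of norm at most $1$, and let $s:V\to\Sym^nX$ be an invariant multiset. The sum of its terms is a well defined map $\Sigma s:V\to A$. It is positive, has norm at most $n$, and dominates each element occurring in $s$.

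Let $\phi:\Lcal\to[0,1]$ be a continuous function with compact support contained in $V$. The complement of the support and $V$ cover $\Lcal$, so $\phi\cdot\Sigma s$ extends by zero to a positive element of $\Gamma_0(A)$. By the hypotheses on $\Lcal$, the open $V$ is covered by opens on which one of these functions $\phi$ equals $1$. Together with \ref{thF} and \ref{multiset}, this shows that internally
\[ \forall a\in X\ \ \exists b\in\Gamma_0(A)^+\quad a\leqslant b. \]
Let $h\in A$, and rescale it so that $\Vert h\Vert\leqslant1$. Choose $b\in\Gamma_0(A)^+$ with $hh^*\leqslant b$. Then $b^{1/m}\in\Gamma_0(A)$, and $b^{1/m}h\to h$ by \cite[2.3.2]{GJ}.
\end{dem}

The next two lemmas recover the hypotheses from two families of commutative algebras.

\block\label{CV} For an open $V$ of $\Lcal$, put $\C_V=\{z\in\C\mid |z|>0\Rightarrow V\}$. This is a closed ideal of the complex numbers of $\Tcal$. Its global sections are the continuous functions $f$ on $\Lcal$ with $[|f|>0]\subset V$.

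\medskip
\Lem{If $\Gamma_b(\C_V)$ is non-degenerate on $\C_V$ for all $V$, then $\Lcal$ is completely regular. If the same holds for $\Gamma_0(\C_V)$, then $\Lcal$ is also locally compact.}

\begin{dem}
Over $V$ we have $1\in\C_V$, so internally there is $f\in\Gamma_b(\C_V)$ with $|f-1|<1/2$. Thus $V$ is the union of the opens $[|f|>1/2]$, and each of them is completely below $V$. If $f$ is zero at infinity, then $[|f|>1/2]$ lies in the closed complement of $[|f|<1/2]$, which is compact and contained in $V$.
\end{dem}

\block\label{BX} Let $X$ be an object of $\Tcal$. We construct internally a commutative $C^*$-algebra $B_X$ generated by projections $p_x$, for $x\in X$. As $X$ need not be decidable, we give the details.

Lists in $X$ form a filtered category, in which an arrow from $(x_1,\dots,x_n)$ to $(y_1,\dots,y_m)$ is a map $\alpha$ between the index sets with $x_i=y_{\alpha(i)}$. To a list of length $n$ attach the $C^*$-algebra of functions on $\{0,1\}^n$ vanishing at $(0,\dots,0)$. It is generated by the coordinate functions $p_1,\dots,p_n$. To $\alpha$ attach the morphism $p_i\mapsto p_{\alpha(i)}$. The colimit carries a $C^*$-seminorm, for which $\Vert a\Vert<q$ if and only if some representative of $a$ has norm less than $q$. Let $B_X$ be its separated completion, and let $p_x$ be the image of the generator attached to the list $(x)$. Then
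\begin{equation}\label{eqfree}
\Big\Vert p_x\prod_{i=1}^n(1-p_{y_i})\Big\Vert<1\quad\Longrightarrow\quad\exists i\ \ x=y_i.
\end{equation}
Indeed, number the list $(x,y_1,\dots,y_n)$ from $0$ to $n$. The hypothesis gives an arrow $\alpha$ out of it such that the function $p_{\alpha(0)}\prod_{i\geqslant1}(1-p_{\alpha(i)})$ has norm less than $1$. This function takes the value $1$ unless $\alpha(0)=\alpha(i)$ for some $i\geqslant1$.

\medskip
\Lem{If $\Gamma_b(B_X)$ is non-degenerate on $B_X$, then $X$ is the union of its relatively finite subobjects.}

\begin{dem}
For $b\in\Gamma_b(B_X)$, let $X_b=\{x\in X\mid\Vert bp_x-p_x\Vert<1/2\}$. These subobjects cover $X$ by non-degeneracy. Internally, there is an element $b'$ coming from some list $(y_1,\dots,y_n)$ with $\Vert b-b'\Vert<1/2$. Let $x\in X_b$ and put $e=p_x\prod_i(1-p_{y_i})$. Since $b'e=0$ and $p_xe=e$, we get
\[ \Vert e\Vert=\Vert(p_x-b'p_x)e\Vert\leqslant\Vert p_x-b'p_x\Vert<1. \]
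By \eqref{eqfree}, $X_b\subset\{y_1,\dots,y_n\}$. So $X_b\Subset X$.
\end{dem}

\subsection{The constructive theorem}

\block\label{thGJ} \Th{For a topos $\Tcal$ the following conditions are equivalent:
\begin{enumerate}
\item $\Tcal$ is separated, and $\Lcal$ is locally compact and completely regular.
\item $\Gamma_0(A)$ is non-degenerate on $A$ for every $C^*$-algebra $A$ over $\Tcal$.
\item The same holds for every commutative $C^*$-algebra over $\Tcal$.
\item $\Kcal_\Tcal\Cgo$ is generating for every $C^*$-category $\Cgo$ over $\Tcal$.
\end{enumerate}
When they hold, restriction is an equivalence of pre-complete $C^*$-categories
\[ \Hcal_\Tcal\Cgo\simeq\Hcal(\Cgo\rtimes\Tcal),\qquad\text{where }\ \Cgo\rtimes\Tcal=\Kcal_\Tcal\Cgo, \]
for every $C^*$-category $\Cgo$ over $\Tcal$, small or not.}

\begin{dem}
The implication $(1)\Rightarrow(2)$ is \ref{average}, and $(2)\Rightarrow(3)$ is trivial. If $(3)$ holds, then $\Lcal$ is locally compact and completely regular by \ref{CV}. Moreover $\Tcal$ satisfies $(F)$ by \ref{BX}, so it is separated by \ref{thF}.

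Let $H\in|\Hcal_\Tcal\Cgo|$, and let $\Kcal(H)$ be the $C^*$-algebra over $\Tcal$ of its compact operators. Then $\Kcal_\Tcal\Cgo(H)=\Gamma_0(\Kcal(H))$, and internally $\Kcal(H)H$ spans a dense submodule of $H$. So $(2)$ implies $(4)$. For the converse, take $\Cgo=H=A$, for which $\Kcal(H)=A$. The last assertion follows from \ref{quoted}.
\end{dem}

\block The size estimates of \cite[4.3.5 and 4.3.6]{GJ} also remain true. Their proof used decidable generators, so we give another one.

\medskip
\Prop{Under the conditions of \ref{thGJ}, if $\Cgo$ is small then $\Cgo\rtimes\Tcal$ can be replaced by a small $C^*$-category. If moreover every set is a quotient of a decidable set, it can be replaced by a $C^*$-algebra.}

\begin{dem}
Fix a generating set of objects $(X_j)$ of $\Tcal$. Let $\Dgo$ be the full subcategory of $\Kcal_\Tcal\Cgo$ on the modules presented by a family of generators indexed by one of the $X_j$. A presentation consists of a map $X_j\to|\Cgo|$ and a map $X_j\times X_j\to\Cgo$ giving the scalar products. So $\Dgo$ is small.

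Let $H$ be any module. Each map $X_j\to H$ yields an object $G$ of $\Dgo$ and an isometric linear map $\iota:G\to H$, and the images of these maps cover $H$. For $k\in\Kcal_\Tcal\Cgo(G)$, the composite $\iota k$ is internally a norm limit of finite rank operators and has the same norm as $k$. Thus it belongs to $\Kcal_\Tcal\Cgo(G,H)$. Since $\Kcal_\Tcal\Cgo(G)$ is non-degenerate on $G$, the category $\Dgo$ is generating, and \ref{quoted} applies.

For the last assertion, cover $|\Dgo|$ by a decidable set and take the compact operators on the corresponding orthogonal sum of representable modules, as in \cite[4.3.6]{GJ}.
\end{dem}

\section{The converse}\label{sec_converse}

In this section the base topos is the topos of ordinary sets, with the axiom of choice. Arguments internal to $\Tcal$ remain intuitionistic.

We are given an equivalence between some $\Hcal_\Tcal R$ and some $\Hcal\Dgo$, about which nothing is known. We will choose $R$ so that the operators which become compact in $\Hcal\Dgo$ can be controlled. Our choice is modelled on Arens' space, which is built from a convergent sequence of convergent sequences.

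\subsection{Compact operators under an arbitrary equivalence}

\block\label{extend} We begin with a standard fact. It holds over any topos, and in particular in $\Hcal\Dgo$.

\medskip
\Lem{Let $X$ and $Y$ be Hilbert modules and let $\Acal\subset\End(X)$ be a $C^*$-subalgebra which is non-degenerate on $X$. Suppose that operators $u(a):X\to Y$ are given for $a\in\Acal$, with $u(a)^*u(a')=a^*a'$. Then there is an isometric linear map $w:X\to Y$ with $wa=u(a)$ for all $a$. If the images of the $u(a)$ span a dense submodule of $Y$, then $w$ is a unitary operator.}

\begin{dem}
Internally, the assignment $\sum a_i\xi_i\mapsto\sum u(a_i)\xi_i$ preserves scalar products. So it is well defined and extends to $X$. Its image is closed, and a surjective isometry has its inverse as an adjoint.
\end{dem}

\block\label{test} Fix a commutative $C^*$-algebra $B$ over $\Tcal$. Let $E$ be the internal unitarization (see \cite{nonunital}) of $B\oplus c_0$, where $c_0$ is the algebra of complex sequences tending to zero. Let $\varepsilon_j\in\Gamma_b(E)$, for $j\in\N$, be the standard projections of $c_0$. They annihilate $B$, and conversely, internally,
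\begin{equation}\label{eqann}
\text{if }x\in E\text{ and }\varepsilon_jx=0\text{ for all }j,\text{ then }x\in B.
\end{equation}
Indeed, if $x=(b,g)+\lambda1$ then $g_j+\lambda=0$ for all $j$, and $g_j\to0$ forces $\lambda=0$ and $g=0$.

Let $R$ be the internal algebra of convergent sequences in $E$, with the supremum norm. It is a unital commutative $C^*$-algebra over $\Tcal$. We denote by $\delta_n\in\Gamma_b(R)$ the sequence equal to $1$ at $n$ and to $0$ elsewhere. For a closed ideal $I\subset B$ in $\Tcal$, we regard the ideal
\[ X_I=\{x\in R\mid\lim x_n\in I\} \]
as a Hilbert $R$-module. In particular $X_0$ consists of the sequences tending to zero. Each $X_I$ has $\delta_nR$ as an orthogonal summand, and $\End(\delta_nR)=\Gamma_b(E)$. An operator $k$ between two of the modules $X_I$ is therefore termwise multiplication by a sequence $(k_n)$ in $\Gamma_b(E)$, and $\Vert k\Vert=\sup_n\Vert k_n\Vert$.

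Let $J$ be the intersection of all closed ideals of $\Gamma_b(E)$ that are non-degenerate on $E$.

\emph{Until the end of this subsection we assume given a $C^*$-category $\Dgo$ and an equivalence of $C^*$-categories $\Phi:\Hcal_\Tcal R\to\Hcal\Dgo$.} We call an operator $k$ \emph{$\Phi$-compact} if $\Phi(k)$ is compact. These operators form a closed two sided ideal. An operator $f$ is $\Phi$-compact if and only if $f^*f$ is, and if and only if $ff^*$ is.

\block\label{twocases} \Lem{\begin{enumerate}
\item[(a)] Every $\Phi$-compact endomorphism of $\delta_nR$ belongs to $J$.
\item[(b)] Every $\Phi$-compact endomorphism $k$ of $X_0$ satisfies $\Vert k_n\Vert\to0$.
\end{enumerate}}

\begin{dem}
In case (a), let $X=\delta_nR$ and let $\Acal$ be any non-degenerate closed ideal of $\Gamma_b(E)$. In case (b), let $X=X_0$ and let $\Acal$ be the closed span of the $\delta_n$ in $\End(X)$. In both cases $\Acal$ is non-degenerate on $X$. It suffices to show that $\Phi(\Acal)$ is non-degenerate on $\Phi(X)$. For then any approximate unit $(e_\lambda)$ of $\Acal$ satisfies $e_\lambda k\to k$ in norm whenever $k$ is $\Phi$-compact, and this gives both assertions.

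The closed span of $\Phi(\Acal)\Phi(X)$ is a small module \cite[2.3.13]{GJ}. By essential surjectivity and polar decomposition, we can identify it unitarily with $\Phi(Y)$ for some $Y$. For $a\in\Acal$, the map $\Phi(a)$ is an operator from $\Phi(X)$ to $\Phi(Y)$, whose adjoint is the restriction of $\Phi(a^*)$. So it equals $\Phi(u(a))$ for a unique operator $u(a):X\to Y$, and we have
\[ u(a)^*u(a')=a^*a',\qquad u(a)a'=u(aa'). \]
Lemma \ref{extend}, applied over $\Tcal$, gives an isometric linear map $w:X\to Y$ with $wa=u(a)$.

Suppose that $w$ has an adjoint. Then $w^*w=1$, so $\Phi(w^*)$ maps $\Phi(Y)$ onto $\Phi(X)$. The images of the $\Phi(u(a))$ span a dense submodule of $\Phi(Y)$, and $w^*u(a)=a$. Hence the images of the $\Phi(a)$ span a dense submodule of $\Phi(X)$, as required. It remains to find the adjoint.

In case (a), it is given by $w^*\eta=\scal{w(\delta_n)}{\eta}\in\delta_nR$.

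In case (b), put $u_n=u(\delta_n)$. As $R$ is commutative, multiplication by $\delta_n$ is an operator $\delta_n^Y$ on $Y$. Both $\delta_n^Yu_m$ and $u_nu_n^*u_m$ are equal to $u_n$ if $m=n$ and to $0$ otherwise. The images of the $\Phi(u_m)$ span a dense submodule of $\Phi(Y)$, so $\delta_n^Y=u_nu_n^*$, and $\Phi(Y)$ is the orthogonal sum of the images of the projections $\Phi(\delta_n^Y)$. Since $\Phi$ is full, there is then an operator $\sigma$ on $Y$ with $\sigma\delta_n^Y=(-1)^n\delta_n^Y$ for all $n$.

Internally, let $\eta\in Y$. The two elements $\scal{\eta}{\eta}$ and $\scal{\eta}{\sigma\eta}$ of $R$ are convergent sequences, and
\[ \scal{\eta}{\sigma\eta}_n=(-1)^n\scal{\eta}{\eta}_n. \]
It follows that $\scal{\eta}{\eta}_n\to0$, and so $\eta=\sum_n\delta_n^Y\eta=\sum_nu_nu_n^*\eta$. By lemma \ref{extend}, $w$ is unitary.
\end{dem}

The use of alternating signs is borrowed from the classical proof that no sequence of integers converges to a point of $\beta\N\setminus\N$.

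\block\label{cauchy} \Lem{Let $I\subset B$ be a closed ideal and let $k$ be a $\Phi$-compact endomorphism of $X_I$. Then $(k_n)$ converges, in the norm of $\Gamma_b(E)$, to an element of $J\cap\Gamma_b(B)$.}

\begin{dem}
Each $k_n$ is the compression of $k$ to $\delta_nR$, so $k_n\in J$ by \ref{twocases}(a).

Call a bounded sequence $(a_n)$ in $\Gamma_b(E)$ \emph{null} if, internally, $a_nx\to0$ for all $x\in I$. Let $(a_n)$ be null. If $\xi\in X_I$ has limit $x$, then $a_n\xi_n=a_n(\xi_n-x)+a_nx\to0$. So $(a_n)$ defines an operator $a:X_I\to X_0$, with adjoint given by $(a_n^*)$. Applying \ref{twocases}(b) to $akk^*a^*$, we obtain
\begin{equation}\label{eqnull}
\Vert a_nk_n\Vert\to0\qquad\text{for every null sequence }(a_n).
\end{equation}

For $x\in I$, the constant sequence $x$ belongs to $X_I$, so $(k_nx)$ converges internally. Hence $(k_{s(n)}-k_n)$ is null for every map $s:\N\to\N$ tending to infinity. We deduce that
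\[ \Vert(k_m-k_n)k_n\Vert\to0\qquad\text{as }m,n\to\infty. \]
Otherwise there would be $n_1<n_2<\cdots$ and $m_i\geqslant i$ for which these norms stay away from $0$. The map $s$ that sends $n_i$ to $m_i$ and fixes the other integers would then contradict \eqref{eqnull}. Since $\Gamma_b(E)$ is commutative,
\[ \Vert k_m-k_n\Vert^2=\Vert(k_m-k_n)^2\Vert\leqslant\Vert(k_n-k_m)k_m\Vert+\Vert(k_m-k_n)k_n\Vert. \]
So $(k_n)$ is a Cauchy sequence, and it has a limit $k_\infty\in J$.

Finally, for each $j$ the constant sequence $a_n=\varepsilon_j$ is null. By \eqref{eqnull}, $\varepsilon_jk_\infty=0$. By \eqref{eqann}, $k_\infty\in\Gamma_b(B)$.
\end{dem}

\block\label{Jnondeg} \Prop{The algebra $J\cap\Gamma_b(B)$ is non-degenerate on $B$.}

\begin{dem}
Let $I\subset B$ be the internal closed span of the products $bx$, with $b\in J\cap\Gamma_b(B)$ and $x\in B$. It is a closed ideal, and each such $b=\lim b(b^*b)^{1/m}$ is a section of $I$. Put $X=X_B$ and $X'=X_I$, so that $X'\subset X$. We must show that $I=B$.

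For $r\in\Gamma_b(X')$ and $U,V\in\{X,X'\}$, multiplication by $r$ is an operator $r_{V,U}:U\to V$, which determines $r$. We have $r_{V,U}^*=(r^*)_{U,V}$ and $r_{W,V}r'_{V,U}=(rr')_{W,U}$. By looking at $f^*f$ and $ff^*$ for $f=r_{V,U}$, we see that if one of the four operators $r_{V,U}$ is $\Phi$-compact then all of them are. Let $\Kgo$ be the set of $r$ for which this happens.

By \ref{cauchy}, every $\Phi$-compact endomorphism of $X$ or of $X'$ is multiplication by an element of $\Gamma_b(X')$. So the compact operators on $\Phi(X)$ are exactly the $\Phi(r_{X,X})$ with $r\in\Kgo$, and those on $\Phi(X')$ are exactly the $\Phi(r_{X',X'})$ with $r\in\Kgo$.

Apply lemma \ref{extend} in $\Hcal\Dgo$, to the algebra of compact operators on $\Phi(X)$ and to the assignment $\Phi(r_{X,X})\mapsto\Phi(r_{X',X})$. The images of the $\Phi(r_{X',X})$ span a dense submodule of $\Phi(X')$, because $r_{X',X}\,r'_{X,X'}=(rr')_{X',X'}$ and compact operators act non-degenerately. We get a unitary $\Phi(X)\to\Phi(X')$, and hence a unitary $v:X\to X'$.

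Internally, for $x\in X$ we now have $x^*x=\scal{vx}{vx}\in X'$. As $X'$ is a closed ideal of $R$, this gives $x\in X'$. Taking constant sequences, we conclude that $I=B$.
\end{dem}

\subsection{The main theorem}

\block\label{main} \Th{Assume the axiom of choice. For a Grothendieck topos $\Tcal$ the following conditions are equivalent:
\begin{enumerate}
\item $\Tcal$ is separated, and its localic reflection is locally compact and completely regular.\footnote{Under the axiom of dependent choice, complete regularity follows from the other two conditions. See the footnote to \cite[4.3.4]{GJ}.}
\item For every $C^*$-category $\Cgo$ over $\Tcal$, restriction is an equivalence of pre-complete $C^*$-categories $\Hcal_\Tcal\Cgo\simeq\Hcal(\Kcal_\Tcal\Cgo)$.
\item For every unital commutative $C^*$-algebra $R$ over $\Tcal$, there is a $C^*$-category $\Dgo$ such that $\Hcal_\Tcal R$ and $\Hcal\Dgo$ are equivalent as $C^*$-categories.
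\end{enumerate}}

\begin{dem}
The implication $(1)\Rightarrow(2)$ is part of \ref{thGJ}, and $(2)\Rightarrow(3)$ is trivial. Assume $(3)$. Then \ref{Jnondeg} applies to every commutative $C^*$-algebra $B$ over $\Tcal$. In particular $\Gamma_b(B)$ is always non-degenerate on $B$, so $\Lcal$ is completely regular by \ref{CV}.

Fix $B$ and keep the notation of \ref{test}. We claim that every $b\in J$ is zero at infinity. Let $q>0$ be rational, and let $(W_i)$ be a directed covering of $\Lcal$ by opens containing $[\Vert b\Vert<q]$. We have to show that some $W_i$ equals $1$.

Consider the elements of $\Gamma_b(E)$ that vanish on an open $N$ such that $N\vee W_i=1$ for some $i$. They form an ideal, since the covering is directed. By complete regularity, $\Lcal$ is covered by opens on which some scalar function in this ideal equals $1$. So the closure of the ideal is non-degenerate on $E$, and therefore contains $b$. Choose $a$ in the ideal with $\Vert b-a\Vert<q$, together with the corresponding $N$ and $i$. Then $N\subset[\Vert b\Vert<q]\subset W_i$, so $W_i=1$. This proves the claim.

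Thus $J\cap\Gamma_b(B)\subset\Gamma_0(B)$, and $\Gamma_0(B)$ is non-degenerate on $B$ by \ref{Jnondeg}. This is condition $(3)$ of theorem \ref{thGJ}, which implies $(1)$.
\end{dem}

\section{Examples}\label{sec_examples}

\subsection{The range of the theorem}

\block Theorem \ref{thGJ} applies to more toposes than \cite[4.3.4]{GJ}. Let $\Tcal$ be the topos of sheaves on $[0,1]$ equipped with an involution which is the identity over $(0,1]$. This topos appears in \cite[2.2.5]{fin}, and the underlying groupoid is one of the bundles of groups in \cite[section 2]{Tu}. Let $D$ be the interval with a doubled origin, with the involution exchanging the two origins.

The fixed points of the involution on a decidable object form a complemented subobject containing everything over $(0,1]$. So the involution is trivial on decidable objects. It is not trivial on $D$, hence $\Tcal$ is not locally decidable.

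On the other hand, $D$ is finite, because its underlying sheaf is the union of two global sections. The objects $D\times V$, for $V$ open in $[0,1]$, generate $\Tcal$, and $D\times V'\Subset D\times V$ whenever $V'\Subset V$. Relative finiteness is preserved by images, so $\Tcal$ satisfies $(F)$ and is separated. Its localic reflection is $[0,1]$. Thus the Green-Julg theorem holds over $\Tcal$.

\block Coefficients cannot be omitted from condition $(3)$ of \ref{main}. A Hilbert space in the Sierpi\'nski topos is an isometry $H_0\to H_1$ of Hilbert spaces. An operator has an adjoint, so it respects the decomposition $H_1=H_0\oplus H_0^\perp$. Hence $\Hcal_\Tcal\C\simeq\Hcal(\C^2)$, although this topos is not separated.

\subsection{Completeness is not a property}

\block \Prop{Assume the axiom of choice. Let $\omega_1$ be the first uncountable ordinal, let $A=C(\omega_1+1)$, and let $A_0=C_0(\omega_1)\subset A$. The $C^*$-category $\Hcal A$ has an auto-equivalence exchanging the modules $A$ and $A_0$. Consequently it carries two pre-complete structures which both satisfy the conditions $(C1)$ to $(C4)$ of \cite{GJ}, and between which the identity functor is not continuous.}

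\begin{dem}
Continuous functions on $\omega_1$ are eventually constant. So $A$ is the multiplier algebra of $A_0$, and $A/A_0=\C$. For a Hilbert $A_0$-module $H$, let $M(H)$ be the Hilbert $A$-module of operators from $A_0$ to $H$. Then $H=M(H)A_0$, and $Q(H)=M(H)/H$ is a Hilbert space. Both $M$ and $Q$ are $*$-functors.

A Hilbert $A$-module $Z$ embeds isometrically in $M(H)$, where $H=ZA_0$, as a closed submodule containing $H$. So $Z$ amounts to a pair $(H,P)$, where $P=Z/H$ is an arbitrary closed subspace of $Q(H)$. An operator $(H,P)\to(H',P')$ is an operator $t:H\to H'$ such that $Q(t)P\subset P'$ and $Q(t)^*P'\subset P$. Equivalently,
\[ Q(t)P\subset P'\quad\text{and}\quad Q(t)P^\perp\subset P'^\perp. \]
Therefore $(H,P)\mapsto(H,P^\perp)$, $t\mapsto t$, is an involutive auto-equivalence. It exchanges $A=(A_0,\C)$ and $A_0=(A_0,0)$. The identity of $A$ is compact and that of $A_0$ is not.

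The usual pre-complete structure of $\Hcal A$ satisfies $(C1)$ to $(C4)$ by \cite[3.3.5]{GJ}, and so does its transport along this equivalence. For the usual structure, a hereditary subalgebra of endomorphisms is weakly dense exactly when it contains the compact operators \cite[3.2.3]{GJ}. So the ideal $A_0\subset\End(A)$ is weakly dense for the transported structure and not for the usual one. Continuous functors preserve weak density \cite[section 3.2]{GJ}, which proves the last assertion.
\end{dem}

\end{document}
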